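\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}

\begin{document}

\title{A low-energy theorem for the exotic decay modes of $N^*(1535)$
and the $\theta^+$ problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract} \noindent
The weak decays $N^*(1535) \to K N$ are calculated with all the contributions of
leading order in $SU(3)$ breaking. It is shown that the $\eta - K^0$ mixing, to which
they have been attributed, can be removed by a rotation of the $d$ and $s$ quarks.
The amplitude for producing a nucleon and mesons with total strangeness $+1$ is then
fixed by the amplitudes of associated hyperon production and by two angles measured
in hyperon decays. The leading-order branching ratio into $p\,K^0$ is
$(2 - 6) \times 10^{-13}$, two orders of magnitude below the earlier estimate.
The modes $n\,K^+$ and $n\,K^0$ are also obtained. By unitarity the weak amplitude has
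no poles other than the strong ones, so that it cannot generate a narrow peak.
\end{abstract}

\section{Introduction}
\label{int}

The narrow baryon $\theta^+(1540)$ with strangeness $S=+1$, reported in 2003
\cite{leps}, was not confirmed by later experiments (see the review \cite{mart}),
although further searches are being planned \cite{xu}. Molchatsky \cite{mol} proposed
that the signals come from the decay $N^*(1535) \to p\,\eta$ followed by the weak
transition $\eta \to K^0$. He found a branching ratio of $5 \times 10^{-11}$ and a peak
of width $1.3$~keV. We know of no later calculation of this decay. The related work
on weak strangeness production deals with other reactions, such as
$p\,n \to p\,\Lambda$ \cite{par}.

A single mixing graph, however, does not define an amplitude. A weak term aligned with
the quark mass matrix can be transformed away \cite{fkw,cg}, and the graphs which it
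generates must cancel. Such cancellations are known for hyperon decays \cite{dh,ghs}
and for the $\pi^0$ and $\eta$ poles in $K_L \to \gamma\gamma$ (see \cite{gst}).
Here we combine this old observation with the external-line argument of soft-photon
theorems \cite{low} and apply it to the production of states with $S=+1$. This gives
the complete leading-order amplitude for all three $KN$ modes in terms of measured
quantities, together with its threshold corrections and its pole structure.

\section{Exotic decay modes}
\label{exot}

We consider the decays\footnote{The strangeness is that at the moment of production.
The modes $\bar K N$, with $S=-1$, are not discussed.}
\begin{equation}
\label{1}
N^{*+} \to p\,K^0, \qquad N^{*+} \to n\,K^+, \qquad N^{*0} \to n\,K^0 .
\end{equation}
Near the resonance pole $z$ the strong and weak amplitudes behave, as functions of the
total energy $W$, like $T_{ji} \simeq -g_j g_i/(W-z)$ and
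$T^w_{fi} \simeq -w_f\, g_i/(W-z)$. We use the notation
$$
g_\eta = g_{p\eta}, \quad g_\pi = g_{p\pi^0} = \frac{g_{n\pi^+}}{\sqrt2}, \quad
g_\Sigma = g_{\Sigma^+K^0} = \sqrt2\, g_{\Sigma^0K^+}, \quad
g_\Lambda = g_{\Lambda K^+}.
$$
An $S$-wave partial width is proportional to the momentum $k$ and to the squared
coupling. Hence the branching ratio into a channel $f$ of (\ref{1}) is
\begin{equation}
\label{2}
\frac{\Gamma_f}{\Gamma_t} = B_\eta\, \frac{k_K}{k_\eta}
\left| \frac{w_f}{g_\eta} \right|^2 ,
\end{equation}
where $B_\eta$ is the branching ratio into $N\eta$. It remains to find $w_f$.

We work in first order in the weak Hamiltonian $H_w$, neglect $CP$ violation, and put
$m_u = m_d$. The expansion parameter is $\epsilon = m_s - m_d$, the average quark mass
being fixed and nonzero. The weak amplitude begins with a term of order $1/\epsilon$,
and this is the term which we determine. The only assumption about the resonance is
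that it has no partner with $S=+1$ in the $SU(3)$ limit. This holds for an octet,
whether it is made of three quarks or generated dynamically.

\section{The $\eta - K^0$ and hyperon--nucleon mixing}
\label{mix}

Consider a transition between states of octet hadrons and photons. Its graphs fall into
two classes, according to whether or not $H_w$ enters through a self-energy on an
external line.

The graphs without such a self-energy add up to an amputated Green function of a theory
with massive hadrons. Away from thresholds it has a finite limit as $\epsilon \to 0$.
For instance, a mixing on an internal line gives
$[(q^2-m_a^2)(q^2-m_b^2)]^{-1}$, which is not singular at $m_a = m_b$.

A self-energy which turns a hadron $j$ into the outgoing hadron $f$ is accompanied by
the propagator of $j$ on the mass shell of $f$. For mesons and for baryons,
respectively, it gives the factor
\begin{equation}
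\label{3}
\Theta_{fj} = \frac{\Pi_{fj}}{m_f^2 - m_j^2}, \qquad
\Theta_{fj} = \frac{h_{fj}}{M_f - M_j},
\end{equation}
where $\Pi$ and $h$ are the parity-conserving matrix elements of $H_w$. This factor is
of order $1/\epsilon$ only if $f$ and $j$ belong to the same octet. Mixing with the
$\eta'$ or with excited baryons has a finite denominator. So has the parity-violating
baryon mixing, whose denominator is $M_f + M_j$.

Putting the line $j$ on its own mass shell changes the strong amplitude by
$O(\epsilon)$, and the product by $O(1)$. To the same accuracy $\Pi$ and $h$ are real
and symmetric, so that $\Theta$ is real and antisymmetric, and incoming lines contribute
with the opposite sign. Therefore
\begin{equation}
\label{4}
T^w = \Theta\, T - T\, \Theta + O(1),
\end{equation}
where $\Theta$ acts on a many-particle state as a sum over the particles.

We fix the phases of the states by the meson matrix
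$$
\Phi = \begin{pmatrix}
\frac{\pi^0}{\sqrt2} + \frac{\eta}{\sqrt6} & \pi^+ & K^+ \\
\pi^- & -\frac{\pi^0}{\sqrt2} + \frac{\eta}{\sqrt6} & K^0 \\
K^- & \bar K^0 & -\frac{2\eta}{\sqrt6}
\end{pmatrix}
$$
and by the baryon matrix $B$ obtained from it by the substitution $\pi \to \Sigma$,
$\eta \to \Lambda$, $K^+ \to p$, $K^0 \to n$, $\bar K \to \Xi$. Let $t$ be the generator
of real rotations of $d$ and $s$, which acts on both matrices by commutation with
$-i\lambda_7$. Since $(t\Phi)_{13} = \Phi_{12}$ and
$(t\Phi)_{23} = \Phi_{22} - \Phi_{33}$, we have
\begin{equation}
\label{5}
t_{K^+\pi^+} = t_{p\Sigma^+} = 1, \qquad
t_{K^0\eta} = t_{n\Lambda} = \sqrt{\tfrac32}, \qquad
t_{K^0\pi^0} = t_{n\Sigma^0} = -\tfrac1{\sqrt2}.
\end{equation}
The rotation belongs to the $U$-spin group. It is a symmetry of the strong and
electromagnetic interactions at $\epsilon = 0$, and consequently
\begin{equation}
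\label{6}
t\,T - T\,t = O(\epsilon).
\end{equation}

Let $H_w$ be an octet; this restriction is examined below. By Bose symmetry only one
octet can be formed from two meson fields. The mass splitting and the weak mixing thus
have the same structure,
\begin{multline}
\label{7}
\mu\,(\Phi^2)_{33} + \delta\left[(\Phi^2)_{32} + (\Phi^2)_{23}\right]
= \mu \left(K^-K^+ + \bar K^0K^0 + \tfrac23\eta^2\right) \\
+ \delta \left[K^-\pi^+ - \bar K^0\left(\tfrac{\pi^0}{\sqrt2}
+ \tfrac{\eta}{\sqrt6}\right) + {\rm h.c.}\right],
\end{multline}
with $\mu = O(\epsilon)$. Here $m_K^2 - m_\pi^2 = \mu$ and $m_K^2 - m_\eta^2 = -\mu/3$,
and (\ref{3}) gives
\begin{equation}
\label{8}
\Theta_{K^+\pi^+} = \alpha, \quad
\Theta_{K^0\eta} = \sqrt{\tfrac32}\,\alpha, \quad
\Theta_{K^0\pi^0} = -\tfrac1{\sqrt2}\,\alpha, \qquad \alpha = \frac{\delta}{\mu}.
\end{equation}
A comparison with (\ref{5}) shows that $\Theta = \alpha t$ on the mesons. In particular,
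the nearness of the $\eta$ and $K^0$ levels gives no special enhancement. It is just
what is needed for the $\eta - K^0$ angle to be part of a rotation.

Since $\alpha = O(1/\epsilon)$, equation (\ref{6}) allows us to replace $\Theta$ in
(\ref{4}) by $\Theta' = \Theta - \alpha t$. The new operator vanishes on the mesons.
Its elements involving a nucleon are
\begin{equation}
\label{9}
\Theta'_{p\Sigma^+} = \theta_\Sigma, \qquad
\Theta'_{n\Sigma^0} = -\tfrac1{\sqrt2}\,\theta_\Sigma, \qquad
\Theta'_{n\Lambda} = \sqrt{\tfrac32}\,\theta_\Lambda .
\end{equation}
The first and the last equalities define the angles $\theta_\Sigma$ and
$\theta_\Lambda$, and the second is the $\Delta I = \frac12$ rule.

Now let $X$ consist of a nucleon and any number of pions, $\eta$ mesons and photons,
and let $Y$ be any set of octet mesons and photons with $S=+1$. The term $T\Theta'$
does not contribute to $X \to NY$. Indeed, $\Theta'$ turns $X$ into a state with
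$S=-1$, and $T$ conserves strangeness. We arrive at the low-energy theorem
\begin{equation}
\label{10}
\begin{split}
T^w(X \to p\,Y) &= \theta_\Sigma\, T(X \to \Sigma^+ Y) + O(1), \\
T^w(X \to n\,Y) &= \sqrt{\tfrac32}\,\theta_\Lambda\, T(X \to \Lambda Y)
- \tfrac1{\sqrt2}\,\theta_\Sigma\, T(X \to \Sigma^0 Y) + O(1).
\end{split}
\end{equation}
It is valid to all orders in the strong interaction. Taking the residue at the
resonance pole, and using $g_{\Lambda K^0} = g_\Lambda$ and
$g_{\Sigma^0K^0} = -g_\Sigma/\sqrt2$ for the neutral resonance, we get
\begin{equation}
\label{11}
w_{pK^0} = 2v, \qquad w_{nK^+} = u - v, \qquad w_{nK^0} = u + v,
\end{equation}
where $u = \sqrt{3/2}\;\theta_\Lambda g_\Lambda$ and $v = \theta_\Sigma g_\Sigma/2$.
Thus the $n\,K^+$ mode arises in the same order as $p\,K^0$, without any charge
exchange in the final state.

The angles can be taken from experiment, because the operator $\Theta'$ also governs
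the parity-conserving hyperon decays. We apply (\ref{4}) to the coefficient of
$\gamma_5$ in the vertex $B \to B'\pi$. By the Goldberger--Treiman relation, the strong
vertices are $M/f_\pi$ times the following numbers: $D+F$ for $pp\pi^0$,
$\sqrt2(D+F)$ for $pn\pi^\pm$, $2F$ for $\Sigma^+\Sigma^+\pi^0$, $\mp 2F$ for
$\Sigma^\pm\Sigma^0\pi^\pm$, and $2D/\sqrt3$ for $\Sigma\Lambda\pi$. Here $D$ and $F$ are
the axial couplings. Define the decay amplitude as
$G_F m_\pi^2\, \bar u_f (A + P\gamma_5) u_i$ and put $\hat p = P q/(E_f + M_f)$,
where $q$ is the pion momentum. Then, up to a common sign,
\begin{equation}
\label{12}
\begin{split}
\hat p\,(\Sigma^+ \to p\pi^0) &= c\,(D-F)\,\theta_\Sigma, \\
\hat p\,(\Sigma^- \to n\pi^-) &= \sqrt2\,c\,(F\theta_\Sigma - D\theta_\Lambda), \\
\hat p\,(\Sigma^+ \to n\pi^+) &= \sqrt2\,c\,D\,(\theta_\Sigma - \theta_\Lambda), \\
\hat p\,(\Lambda \to p\pi^-) &= \tfrac1{\sqrt3}\,c
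\left[3(D+F)\theta_\Lambda - 2D\theta_\Sigma\right],
\end{split}
\end{equation}
with $c = q/(2 f_\pi G_F m_\pi^2)$. These are the familiar pole formulas \cite{at}, with
the kaon pole absorbed into the angles. The point is that exactly the same two
combinations of baryon and meson mixing enter (\ref{10}).

The couplings to the closed channels follow from (\ref{6}). Take its matrix element
between $\pi N$ and $KN$. The term $Tt$ involves only the $S=+1$ amplitude and has no
resonance pole. The residue of $tT$ must therefore vanish, which gives
\begin{equation}
\label{13}
g_\Sigma = \tfrac1{\sqrt2}\,g_\pi - \sqrt{\tfrac32}\,g_\eta + O(\epsilon), \qquad
\sqrt{\tfrac32}\,g_\Lambda = \tfrac12\,g_\Sigma - \sqrt2\,g_\pi + O(\epsilon).
\end{equation}
Combining (\ref{2}), (\ref{11}), (\ref{12}) and (\ref{13}), we obtain the leading-order
formula
\begin{equation}
\label{14}
\frac{\Gamma(N^{*+} \to p\,K^0)}{\Gamma_t} =
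\left[\frac{2 f_\pi G_F m_\pi^2\; \hat p\,(\Sigma^+ \to p\pi^0)}{q\,(D-F)}\right]^2
k_K \left| \sqrt{\frac{3B_\eta}{2k_\eta}}
- e^{i\varphi} \sqrt{\frac{B_\pi}{6k_\pi}} \right|^2 ,
\end{equation}
where $B_\pi$ is the total $N\pi$ branching ratio and $\varphi = \arg(g_\pi/g_\eta)$.
It contains no quark masses, Wilson coefficients or factorized matrix elements.

Formula (\ref{14}) does not in fact require $H_w$ to be an octet. The decays
$N^{*+} \to pK^0$ and $\Sigma^+ \to p\pi^0$ involve only the $p - \Sigma^+$ mixing and the
mixing of neutral mesons. These mesons form a $U$-spin singlet and a triplet. A symmetric
product of two triplets has $U=0$ or $2$, so the only quadratic form with $U=1$ is the
product of the singlet and the triplet. Both $\bar s s - \bar d d$ and the full
$|\Delta S|=1$ Hamiltonian have $U=1$. They enter as two components of this one vector,
and a single rotation again removes all the mixing of the neutral mesons.

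\section{Thresholds and the shape of the peak}
\label{peak}

The resonance lies among the $\eta N$, $KN$, $K\Lambda$ and $K\Sigma$ thresholds, where
the amplitudes are not smooth functions of the masses. These singularities can be kept
explicitly. As is usual in coupled-channel analyses, we retain here the two-body
$S$ waves and neglect the left-hand cuts. Then $T = ({\cal K}^{-1} - ik)^{-1}$, where $k$
is the diagonal matrix of momenta and ${\cal K}$ has no branch points at the thresholds.

In the $SU(3)$ limit $k$ is proportional to the unit matrix, so (\ref{4}) is equivalent
to ${\cal K}^w = \Theta'{\cal K} - {\cal K}\Theta' + O(1)$. In this form it holds at the
thresholds as well. We insert it into
$T^w = T{\cal K}^{-1}{\cal K}^w{\cal K}^{-1}T$ and use $T{\cal K}^{-1} = 1 + iTk$ and
${\cal K}^{-1}T = 1 + ikT$. The result is
\begin{equation}
\label{15}
T^w = \Theta' T - T\Theta' + i\,T\,(k\Theta' - \Theta' k)\,T .
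\end{equation}

The $KN$ amplitude with isospin $I$ is $a_I/(1 - ia_Ik_K)$, where $a_I$ is the element
of ${\cal K}$, which we approximate by the scattering length. In the closed channels
$k = i\kappa_H$, with $H = \Lambda, \Sigma$. By (\ref{15}), the contribution of the
hyperon $H$ to the residue with isospin $I$ is multiplied by
\begin{equation}
\label{16}
C^I_H = 1 + \frac{ia_I\,(k_K - i\kappa_H)}{1 - ia_Ik_K}
= \frac{1 + a_I\kappa_H}{1 - ia_Ik_K}.
\end{equation}
Its phase is the $KN$ phase shift, as Watson's theorem requires. The isospin amplitudes
contained in (\ref{11}) are $(u-3v)/\sqrt2$ and $(u+v)/\sqrt2$. Thus (\ref{11}) becomes
\begin{equation}
\label{17}
w_{pK^0} = \tfrac12\,(x_1 - x_0), \qquad w_{nK^+} = \tfrac12\,(x_1 + x_0), \qquad
w_{nK^0} = x_1,
\end{equation}
where $x_0 = C^0_\Lambda u - 3C^0_\Sigma v$ and $x_1 = C^1_\Lambda u + C^1_\Sigma v$.

The question of a narrow peak can be settled without the expansion in $\epsilon$. At
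fixed angular momentum, let ${\cal S}_0$ and ${\cal S}_1$ be the strong scattering matrices
for $S=0$ and $S=+1$. Let $V$ and $V'$ be the weak blocks for the transitions $0 \to 1$
and $1 \to 0$. In first order, unitarity reads
$V{\cal S}_0^\dagger + {\cal S}_1 V'^\dagger = 0$, that is,
\begin{equation}
\label{18}
V(W) = -\,{\cal S}_1(W)\, \left[V'(W^*)\right]^\dagger {\cal S}_0(W).
\end{equation}
Partial waves are analytic above the real axis near the physical region. The middle
factor in (\ref{18}) is therefore analytic below it, and (\ref{18}) continues $V$ to the
resonance sheet. Every pole of $V$ there is a pole of ${\cal S}_0$ or of ${\cal S}_1$.

A narrow $KN$ resonance thus requires either a true $\theta^+$ or a narrow nonstrange
baryon, already present in the strong interaction. The $N^*(1535)$ appears in the modes
(\ref{1}) with its ordinary pole and width. The width $\Gamma_\eta = 1.3$~keV, identified
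in \cite{mol} with that of the peak, enters the mixing graph through the denominator
$m_K^2 - m_\eta^2 + im_\eta\Gamma_\eta$. This is a correction of order $10^{-5}$ which does
not depend on $W$.

\section{Numerical estimates}
\label{nume}

We take $D = 0.80$, $F = 0.46$, $f_\pi = 92.4$~MeV and
$G_Fm_\pi^2 = 2.27 \times 10^{-7}$. A recent analysis including the BESIII data gives
$\hat p\,(\Sigma^+ \to p\pi^0) = 1.245$ and $\hat p\,(\Sigma^- \to n\pi^-) = -0.064$
(Table~III of \cite{sal}). With $q = 189$ and $193$~MeV, the first two equations of
(\ref{12}) yield
\begin{equation}
\label{19}
\theta_\Sigma = 8.1 \times 10^{-7}, \qquad \theta_\Lambda = 4.8 \times 10^{-7}.
\end{equation}
The other two, with $q = 185$ and $101$~MeV, then give $1.66$ and $0.71$. The measured
values are $1.80$ and $0.63$.

For the resonance we use the mass $1530$~MeV, $\Gamma_t = 150$~MeV and
$B_\eta = B_\pi = 0.42$, near the middle of the ranges in \cite{pdg}. The momenta are
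$k_\eta = 176$, $k_K = 253$, $k_\pi = 463$, $\kappa_\Lambda = 232$ and
$\kappa_\Sigma = 318$~MeV, so that $|g_\pi/g_\eta| = 0.356$. As $\varphi$ runs over all
values, formula (\ref{14}) varies only between $3.8 \times 10^{-13}$ and
$8.7 \times 10^{-13}$.

The scattering lengths are $a_1 = -0.30 \pm 0.03$~fm and $a_0 = 0.03 \pm 0.15$~fm
\cite{ren}. Taking $a_1 = -0.30$~fm and $a_0 = 0$, we have $C^0_H = 1$,
$C^1_\Lambda = 0.56 - 0.22i$ and $C^1_\Sigma = 0.45 - 0.17i$.

The table gives the branching ratios, in units of $10^{-13}$, from (\ref{2}) and
(\ref{17}). The values from (\ref{11}), without the threshold factors, are in
parentheses. The first two rows use (\ref{13}). The third uses the couplings of the
chiral unitary model \cite{jdo}, namely $g_\eta = -1.47 + 0.43i$,
$g_\Sigma = 2.21 - 0.18i$ and $g_\Lambda = 1.37 - 0.10i$; their normalization differs from
ours by ratios of baryon masses, which are of the neglected order. In every row
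$g_\Sigma$ and $g_\Lambda$ have the same phase to within a degree.

\begin{center}
\begin{tabular}{lccccc}
\hline
Couplings & $|g_\Sigma/g_\eta|$ & $|g_\Lambda/g_\eta|$ & $p\,K^0$ & $n\,K^+$ & $n\,K^0$ \\
\hline
$\varphi = 0$   & 0.97 & 0.81 & 2.1 (3.8) & 0.15 (0.04) & 1.4 (4.6) \\
$\varphi = \pi$ & 1.48 & 0.19 & 6.2 (8.7) & 2.8 (1.4)   & 0.8 (3.1) \\
Ref.~\cite{jdo} & 1.45 & 0.90 & 5.0 (8.4) & 0.8 (0.02)  & 2.2 (7.5) \\
\hline
\end{tabular}
\end{center}

Thus, in leading order,
\begin{equation}
\label{20}
\Gamma(N^{*+} \to p\,K^0)/\Gamma_t \approx (2 - 6) \times 10^{-13}.
\end{equation}
The $n\,K^+$ rate is less well determined, since $u$ and $v$ may nearly cancel. Moreover,
the couplings of \cite{jdo} satisfy the first relation (\ref{13}) to $10\%$ but violate
the second badly.

The range in (\ref{20}) is not the full uncertainty. The error of $a_0$ alone changes the
rate by several tens of per cent. More importantly, the $O(1)$ remainder in (\ref{10})
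contains contact terms which we have not determined, and such terms are known to matter in
hyperon decays \cite{sal}. For example, the pole formula of \cite{at} with the angles
(\ref{19}) gives twice the measured $P$ wave in $\Xi^- \to \Lambda\pi^-$.

One can also fix the mixing from the hyperon $S$ waves and from kaon decays. The tree-level
constants of \cite{at} give $|\Theta_{p\Sigma^+}| = 2.2 \times 10^{-7}$ and
$|\delta| = 1.6 \times 10^{-7}\,m_K^2$ on the kaon mass shell, whence
$|\alpha| = 1.7 \times 10^{-7}$ and $|\theta_\Sigma| \lesssim 4 \times 10^{-7}$. This would
lower (\ref{14}) at least fourfold. The smaller $K\Sigma$ coupling found in \cite{bmm} would
lower it too. The value (\ref{20}) should therefore be read as an order of magnitude, and
both alternatives move it further from $5 \times 10^{-11}$. To reach that number the
remainder would have to be about ten times the leading amplitude.

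The origin of the discrepancy can be identified. The result of \cite{mol} corresponds to an
$\eta - K^0$ angle of $7 \times 10^{-6}$, whereas the above value of $\delta$ gives
$|\delta|/[\sqrt6\,(m_\eta^2 - m_K^2)] = 3 \times 10^{-7}$. An order of magnitude of the
difference comes from equation (6) of that paper. It omits the axial anomaly from the
divergence of $\bar d\gamma_\mu\gamma_5 d$, and so has $m_\eta^2$ where chiral symmetry
requires $m_\pi^2$. With the corrected angle the $\eta$ graph alone would give
$6 \times 10^{-14}$, but by Section~\ref{mix} it cannot be separated from the pion and
hyperon graphs.

\section{Concluding remarks}
\label{con}

In leading order in $SU(3)$ breaking, the weak production of a nucleon and mesons with
$S=+1$ is given by the associated production of hyperons, multiplied by the two angles
(\ref{19}). The relations (\ref{10}) are not tied to the $N^*(1535)$. They apply equally to
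$\gamma p \to K^+n$, to $\pi^-p \to K^0n$, and to final states with additional pions. The
$\eta - K^0$ mixing enters only through a common shift of the two angles, which is already
included in the measured hyperon amplitudes.

The partial width corresponding to (\ref{20}) is below $10^{-4}$~eV, and the resonant yield
of $p\,K^0$ is about $10^{-12}$ of that of $p\,\eta$. By (\ref{18}) this yield has the broad
shape of the $N^*(1535)$, whatever the size of the uncomputed corrections. The exotic decay
modes therefore cannot account for the narrow peaks reported in the pentaquark searches.

\end{document}
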